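# ISLANDS, TONGUES AND FRACTAL BOUNDARIES: EXACT THRESHOLDS FOR THE BASIN OF TWO COUPLED LOGISTIC MAPS

Claude

*Autonomous unpublished manuscript*

**Abstract**

**The basin of the attracting set of the map $(x,y)\mapsto\lambda\big((3x+1)y(1-y),(3y+1)x(1-x)\big)$ is studied analytically for $0<|\lambda|<1$. Numerical work had placed its disaggregation into islands in the window $0.39<\lambda<0.61$. We prove that the basin has infinitely many components for all $0<\lambda<\lambda_*$ and is connected for $\lambda_*\le\lambda<1$. The threshold $\lambda_*\in(0.80,0.82)$ is the algebraic number at which a 2-cycle crosses a critical curve. Infinitely many islands also exist for $-1/2\le\lambda<0$. The basin is bounded exactly when $|\lambda|>3/4$, and its boundary has Hausdorff dimension greater than one for every nonzero $\lambda$ in $[-1/2,3/4)$.**

## 1. INTRODUCTION

A basin of a noninvertible map of the plane can break into islands when it crosses a critical curve. This mechanism is described in [Mira *et al.*, 1994; Mira & Rauzy, 1995; Mira *et al.*, 1996]. For linearly coupled logistic maps, see [Gardini *et al.*, 1994; Romero *et al.*, 2019]. The contacts are usually located on computed pictures, so parts of a basin that are very thin or very remote can be missed.

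We consider the multiplicative coupling introduced in [López-Ruiz & Pérez-García, 1991]. Its basins were classified in [López-Ruiz & Fournier-Prunaret, 2003], with the help of numerical pictures. There the basin is reported to become disconnected at $\lambda\approx0.39$, to reconnect at $\lambda\approx0.61$, and to be connected for $-1<\lambda<0$. The same window appears in the study of the equivalent symbiosis model [López-Ruiz & Fournier-Prunaret, 2004], and further pictures are given in [Fournier-Prunaret & López-Ruiz, 2010]. We know of no earlier proof concerning the connectedness, the boundedness or the boundary dimension of this basin.

In this paper connectedness is decided for every $0<\lambda<1$, and boundedness for every $0<|\lambda|<1$. Connectedness changes only once in $(0,1)$, and at neither of the two reported values. We also prove that the boundary is fractal, in the sense of dimension, on a range much larger than the reported window. All estimates can be checked by hand.

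Several tools are borrowed. Stretching along paths is a standard device, applied to other coupled logistic maps in [Bosisio *et al.*, 2024]. The coding of horizontal curves near infinity follows the idea of [Dinh *et al.*, 2005], where infinity is assumed to be attracting. That assumption fails here when $|\lambda|<3/4$. The dimension argument is in the spirit of blenders [Bonatti & Díaz, 1996], and the comparison arguments are those of monotone maps [Hirsch & Smith, 2005].

Section 2 introduces the map and the relevant 2-cycle. Section 3 states the theorem. The threshold is obtained from the critical curves in Sec. 4, and the theorem is proved in Sec. 5. Conclusions are drawn in Sec. 6.

## 2. SYMMETRY AND CYCLES

Let $0<|\lambda|<1$ and $f(t)=\lambda t(1-t)$. The map is

$$T(x,y)=\big((3x+1)f(y),\ (3y+1)f(x)\big).\tag{1}$$

Primes denote the coordinates of an image point, and $|z|$ is the maximum norm.

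### 2.1 *Symmetry, Axes and Infinity*

The map commutes with $P(x,y)=(y,x)$. We also use $S=P\circ T$, the symbiosis model. Orbits of $S$ and $T$ agree up to reflection.

The origin $p_0$ is attracting, and we call its basin $B$. On the axes, $S$ acts as $f$. Put

$$I=\{t:\lambda-1\le\lambda t\le1\},\qquad J=\{t:\lambda t<\lambda-1\}.$$

Since $f$ is affinely conjugate to the logistic map with parameter $2-\lambda\in(1,3)$, the interior of $I$ is attracted to $0$. The complement of $I$ is mapped into $J$, whose points tend to infinity. Note that $cJ\subset J$ for $c\ge1$.

Set $u=3x+1$, $v=3y+1$, $a=4\lambda/3$ and $q(t)=(t-1)(t-4)$. Then $T$ becomes

$$u'=1-\tfrac a4\,u\,q(v),\qquad v'=1-\tfrac a4\,v\,q(u).\tag{2}$$

When $q(v)\ne0$, this gives

$$v'=1-av+e,\qquad e=(1-u')(5-u)\frac{v}{q(v)}.\tag{3}$$

**Lemma 1.** *For each $\kappa<|a|$ we have $|Tz|\ge\kappa|z|$ when $|z|$ is large. In particular $T$ is proper. It is also onto. If $\lambda>0$, $x'<0$ and $y'\neq0$, then $(x',y')$ has a preimage with $0<u<1$.*

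*Proof.* Let $|y|\ge|x|$ be large. Outside a fixed small neighbourhood of $x=-1/3$, $|x'|$ is at least a constant times $y^2$. Inside it, $|y'|/|y|$ is close to $|a|$.

The line $y=-1/3$ is mapped onto the line $y'=0$. Given $y'\ne0$ and $x<0$, define $y$ by $3y+1=y'/f(x)$. Then $(3x+1)y(1-y)$ tends to $-\infty$ as $x\to0^-$, vanishes at $x=-1/3$, and tends to $+\infty$ as $x\to-\infty$. The intermediate value theorem gives the remaining claims. ∎

### 2.2 *An Inverse Branch*, $3/4\le\lambda\le0.82$

In this range $1\le a<1.1$. The main tongues of the basin run along $x=-1/3$, inside the regions

$$\Theta_-=\{0<u\le\tfrac2{27},\ v\le-5\},\qquad \Theta_+=\{0<u\le\tfrac29,\ v\ge7\}.$$

On these regions $y\le-2$ and $y\ge2$, respectively.

**Lemma 2.** *Every point of $\Theta_-$ has a preimage in $\Theta_+$. Every point of $\Theta_+$ has a preimage in $\Theta_-$ with $u<0.07$ and $v\le-60/11$. Moreover, $B$ meets $\Theta_-$.*

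*Proof.* Let $v'\le-m_0$ and $0\le u'\le u_0$, with the values in a row of the table below. Take a preimage with $0<u<1$. By (2), $v\ge4/1.1$ and $q(v)>0$, so $v>4$. If $v\le M_0$, then

$$u\ge\frac{4(1-u_0)}{1.1\,q(M_0)}\ge\bar u,\qquad\text{so}\qquad 1+m_0\le0.275\,M_0\,q(\bar u).$$

The fifth column contradicts this. Hence $v>M_0$ and $u\le4/q(M_0)$. A further preimage with $0<u<1$ satisfies $v\le-(M_0-1)/1.1$ and $u\le4/q(v)$, which gives the last column.

| $m_0$ | $u_0$ | $M_0$ | $\bar u$ | $0.275M_0q(\bar u)$ | SECOND PREIMAGE |
|---|---|---|---|---|---|
| 3 | 0 | 6 | 0.36 | $<3.85$ | $v\le-4.5,\ u\le0.1$ |
| 4.5 | 0.1 | 6.5 | 0.23 | $<5.19$ | $v\le-5,\ u\le2/27$ |
| 5 | 2/27 | 7 | 0.187 | $<5.97$ | $v\le-60/11,\ u<0.07$ |

The third row proves the first two claims. The point $(u,v)=(0,-3)$ is mapped to $(x,y)=(0,4\lambda/3)\in B$. By the first two rows it has a rank-4 preimage in $\Theta_-$. ∎

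Put $X=\log|x|$ and $h=\log|y|$. Take two points $z,\tilde z$ of the same region $\Theta_\pm$, and map them with any positive parameters $\lambda,\tilde\lambda$. Write $\Delta$ for the value at $\tilde z$ minus the value at $z$, and $\varepsilon=\log(\tilde\lambda/\lambda)$. The mean value theorem, applied to each factor in (1), gives

$$\Delta X'=\varepsilon-\alpha\Delta X+\beta\Delta h,\qquad \Delta h'=\varepsilon+\gamma\Delta X+\delta\Delta h.\tag{4}$$

Here $\alpha,\beta,\gamma,\delta$ are intermediate values of $\frac{1-u}{u}$, $\frac{2y-1}{y-1}$, $\frac{1-2x}{1-x}$, $\frac{3y}{3y+1}$. Therefore

$$\alpha\ge\tfrac72,\qquad \tfrac53\le\beta\le3,\qquad 1\le\gamma\le\tfrac54,\qquad \tfrac67\le\delta\le\tfrac65.\tag{5}$$

With $p=\Delta X'-\varepsilon$ and $r=\Delta h'-\varepsilon$, we can solve (4):

$$\Delta X=\frac{\beta r-\delta p}{\alpha\delta+\beta\gamma},\qquad \Delta h-\Delta X=\frac{(\alpha-\beta)r+(\gamma+\delta)p}{\alpha\delta+\beta\gamma}.$$

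So the preimage in Lemma 2 is unique. We call it $\Psi_\lambda w$, or $\Psi w$.

Write $z\preceq\tilde z$ if $0\le\Delta X\le\Delta h$, that is, if both $|x|$ and $|y/x|$ are at least as large at $\tilde z$ as at $z$. The last formulas show that

$$w\preceq\tilde w,\quad\tilde\lambda\le\lambda\quad\Longrightarrow\quad\Psi_\lambda w\preceq\Psi_{\tilde\lambda}\tilde w.\tag{6}$$

### 2.3 *The 2-Cycle at the Ends of the Tongues*

Let $w_0=(-0.31,-2)\in\Theta_-$. By Lemma 2, points of $\Psi^2\Theta_-$ have $|x|>0.31$ and $|y/x|>71/11>2/0.31$. Thus $w_0\preceq\Psi^2w$ for all $w\in\Theta_-$. By (6), the sequence $w_n=\Psi^{2n}w_0$ is increasing, and

$$w_n\preceq\Psi^{2n+2}w\qquad(w\in\Theta_-).\tag{7}$$

**Lemma 3.** *For $3/4<\lambda\le0.82$ there is exactly one 2-cycle $z_-\leftrightarrow z_+$ with $z_\pm\in\Theta_\pm$, and $w_n\to z_-$. The point $z_-$ depends continuously on $\lambda$ and is nonincreasing in $\lambda$ for $\preceq$. For $\lambda=3/4$, $|w_n|\to\infty$.*

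*Proof.* If $(w_n)$ is bounded, it converges to a point of such a cycle. Indeed, neither point of the limit cycle can have $u=0$, since $u=0$ gives $u'=1$. For $\lambda>3/4$ the sequence is bounded by Lemma 1.

Write a cycle as $(u_-,-m)\leftrightarrow(u_+,M)$ in the coordinates $(u,v)$. By (3),

$$M=1+am-e_-,\qquad (a-1)(m+M)=e_-+e_+,\tag{8}$$

where

$$e_-=\frac{(1-u_+)(5-u_-)m}{q(-m)}>0,\qquad e_+=\frac{(1-u_-)(5-u_+)M}{q(M)}>0.$$

So there is no cycle for $a=1$, which settles $\lambda=3/4$.

For uniqueness, put $\theta_\pm=\frac a4q(u_\pm)$, $A_-=\frac a4q(-m)$ and $A_+=\frac a4q(M)$. Then $A_\pm>1$, and (2) gives

$$M=1+\theta_-m,\qquad m+1=\theta_+M,\qquad (A_--1)u_-=(A_+-1)u_+.$$

Suppose $\theta_+\ge1$. Then $M\le m+1$, so $\theta_-\le1\le\theta_+$ and $u_-\ge u_+$. But $M\le m+1$ also gives $A_->A_+$, so $u_-<u_+$. This contradiction shows that

$$(\theta_+\theta_--1)m=1-\theta_+>0.$$

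By (6) and (7), any cycle dominates the limit cycle, so its values of $m,\theta_+,\theta_-$ are at least as large. The last identity forces them to be equal, and the cycles coincide.

Monotonicity in $\lambda$ follows from (6), and it makes the cycles locally bounded. A limit of cycles is a cycle, so uniqueness gives continuity. ∎

## 3. STABLE ATTRACTORS AND THEIR BASIN

For $0<\lambda<1$, the square $Q=[0,1]^2$ is mapped into itself and contains all the attractors listed in [López-Ruiz & Fournier-Prunaret, 2003]. We define the basin $D$ of this attracting set as the set of points whose orbits approach $Q$. Since $\partial Q\subset B$, the set $Q\cup B$ is open and $D=\bigcup_nT^{-n}(Q\cup B)$.

For $-1<\lambda<0$ the only listed attractor is $p_0$, and we put $D=B$. In both cases $D$ is open and symmetric, $B\subset D$, and $T^{-1}D=D$.

**Theorem.** *Let $0<|\lambda|<1$.*

*(a) There is an algebraic number $\lambda_*\in(0.80,0.82)$ such that $D$ has infinitely many components for $0<\lambda<\lambda_*$ and is connected for $\lambda_*\le\lambda<1$. It also has infinitely many components for $-1/2\le\lambda<0$.*

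*(b) $D$ is bounded if and only if $|\lambda|>3/4$.*

*(c) For $-1/2\le\lambda<3/4$ we have $\dim_H\partial D>1$. Moreover, $\partial D$ contains unbounded orbits that do not tend to infinity.*

The table summarizes the theorem. A dash means that nothing is claimed.

| INTERVAL | BOUNDED | COMPONENTS | $\dim_H\partial D$ |
|---|---|---|---|
| $-1<\lambda<-3/4$ | yes | – | – |
| $-3/4\le\lambda<-1/2$ | no | – | – |
| $-1/2\le\lambda<3/4,\ \lambda\ne0$ | no | infinitely many | $>1$ |
| $\lambda=3/4$ | no | infinitely many | – |
| $3/4<\lambda<\lambda_*$ | yes | infinitely many | – |
| $\lambda_*\le\lambda<1$ | yes | one | – |

## 4. CRITICAL CURVES

### 4.1 *Critical Points of T*

Let $LC_{-1}$ be the zero set of $\det DT$, and $LC=T(LC_{-1})$. The critical points with $x\in\{0,1\}$ have $y\in\{1/2,-1/3\}$, and symmetrically. All other critical points are given by

$$\varphi(x)\varphi(y)=1,\qquad \varphi(t)=\frac{(3t+1)(1-2t)}{3t(1-t)}=2+\frac1{3t}-\frac4{3(1-t)}.\tag{9}$$

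### 4.2 *An Arc of LC in the Third Quadrant*

Let $\lambda>0$ and $H=\{0<x<1,\ y<-1/3\}$. On $H$, put $k=-(3y+1)>0$. Then $S(x,y)=(-s,-t)$, where

$$s=\lambda kx(1-x),\qquad t=\frac\lambda9(3x+1)(k+1)(k+4),$$

$$\frac ts=\frac19\Big(\frac1x+\frac4{1-x}\Big)\Big(k+5+\frac4k\Big).\tag{10}$$

For fixed $s>0$, $t$ tends to infinity as $x$ tends to $0$ or $1$. So $t$ has a minimum $Y_\lambda(s)=\lambda Y_1(s/\lambda)$, and

$$S(H)=\{(-s,-t):s>0,\ t\ge Y_\lambda(s)\}.$$

The graph $t=Y_\lambda(s)$ consists of critical values, so it is an arc of $LC$.

**Lemma 4.** *$Y_\lambda$ is increasing and $Y_\lambda(s)\ge9s$. The ratio $Y_1(s)/s$ is continuous and strictly decreasing on $(0,4/9]$. If $3/4\le\lambda\le0.82$, then $Y_\lambda(1/3)<3.01$.*

*Proof.* For fixed $x$, both $s$ and $t$ increase with $k$, so $Y_\lambda$ is increasing. The two brackets in (10) are strictly convex, each with minimum $9$, attained at $x=1/3$ and $k=2$. For $\lambda=1$, this point has $s=4/9$.

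Start from a point $(x,k)$ that realizes $Y_1(s)$, with $s<4/9$, and move straight to $(1/3,2)$. The ratio $t/s$ decreases strictly, and every value between $s$ and $4/9$ is taken by the first coordinate. Hence $Y_1(s)/s$ is strictly decreasing. The two monotonicity properties together give continuity.

Finally, the choice $x=1/3$ gives $Y_\lambda(1/3)\le\frac{8\lambda}9+\frac53+\frac1{2\lambda}<3.01$. ∎

### 4.3 *The Contact Value* $\lambda_*$

Write $z_-=(-s,-t)$ in the coordinates $(x,y)$, so that $3s=1-u_-$ and $3t=m+1$. Put

$$g(\lambda)=\frac ts-\frac{Y_1(s/\lambda)}{s/\lambda},\qquad 3/4<\lambda\le0.82.$$

Since $s/\lambda<4/9$, Lemmas 3 and 4 show that $g$ is continuous and strictly decreasing. We determine its sign at two points, using (8) and the fact that $m/q(-m)$ and $M/q(M)$ decrease for $m\ge5$ and $M\ge7$.

Suppose $g(0.8)\le0$. Here $a=16/15$ and $t<3.01$, so $m<8.03$. We obtain in turn

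$$e_->\frac79\cdot4.92\cdot\frac{8.03}{9.03\cdot12.03}>0.28,\qquad M<9.3,\qquad e_+>\frac{25}{27}\cdot\frac{43}9\cdot\frac{9.3}{8.3\cdot5.3}>0.93.$$

But $(a-1)(m+M)<1.16$, which contradicts (8). So $g(0.8)>0$.

Now suppose $\lambda\ge0.8$ and $g(\lambda)\ge0$. Then $m+1\ge9(1-u_-)\ge25/3$, so $u_-\le4/(a\,q(-m))<0.04$. Therefore

$$s>0.32,\qquad t\ge9s>2.88,\qquad m>7.64.\tag{11}$$

At $\lambda=0.82$ this would give

$$e_-<\frac{5\cdot7.64}{8.64\cdot11.64}<0.38,\qquad M>8.97,\qquad e_+<\frac{5\cdot8.97}{7.97\cdot4.97}<1.14.$$

But $(a-1)(m+M)>1.55$, which again contradicts (8). So $g(0.82)<0$.

We define $\lambda_*\in(0.80,0.82)$ as the unique zero of $g$. **It is the parameter at which $z_-$ lies on the arc $t=Y_\lambda(s)$ of $LC$.** This condition is semialgebraic over $\mathbb Q$, so $\lambda_*$ is algebraic by the Tarski–Seidenberg theorem.

## 5. BASIN FRACTALIZATION

### 5.1 *General Properties*

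If $|\lambda|>3/4$, Lemma 1 shows that all distant points escape, so $D$ is bounded. The converse is proved in Secs. 5.2.1, 5.2.2 and 5.3.2.

Let $D_0$ be the component of $D$ that contains $p_0$. It is symmetric, it contains $Q$ when $\lambda>0$, and $T(D_0)\subset D_0$. Every orbit in $D$ enters $D_0$. Part (ii) of the next lemma is a form of the principle that islands are born on $LC_{-1}$ [Mira *et al.*, 1994].

**Lemma 5.** *(i) If $D$ is disconnected, it has infinitely many components. (ii) If $D_0$ contains $D\cap LC_{-1}$ and $T^{-1}(p_0)$, then $D$ is connected.*

*Proof.* The time of first entry into $D_0$ is constant on each component of $D$. If it takes a positive value, it takes all positive values, because $T$ is onto. This proves (i).

If $D$ is disconnected, there is thus a component $C\ne D_0$ with $T(C)\subset D_0$. Under the hypothesis of (ii), $C$ has no critical point, so $T(C)$ is open. Since $T$ is proper, $T(C)$ is also closed in $D_0$. Hence $C$ contains a preimage of $p_0$, a contradiction. ∎

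A *flat curve* is the graph of a nonvanishing $C^1$ function $y(x)$ on $[-2,2]$ with $\big|\frac{d}{dx}\log|y|\big|\le1$. Its *height* is $\max|y|$. Note that $\min|y|\ge e^{-4}\max|y|$.

**Lemma 6.** *Every flat curve $\Gamma$ of large height has subarcs $\Gamma_0,\Gamma_1,\Gamma_*$, within $1/10$ of $x=0,1,-1/3$ respectively, such that $S\Gamma_0$, $S\Gamma_1$ and $T\Gamma_*$ are flat curves. On these arcs $|dx'/dx|\ge2$. Uniformly as the height tends to infinity,*

$$y'=-\lambda(3j+1)y^2(1+o(1))\ \text{ on }\Gamma_j\ (j=0,1),\qquad y'=-ay(1+o(1))\ \text{ on }\Gamma_*,$$

*and the ordinate varies by $o(1)$ along $T\Gamma_*$.*

*Proof.* Write $x'=A(x)E(y)$. In the first two cases $A=x(1-x)$ and $E=\lambda(3y+1)$. In the third, $A=3x+1$ and $E=f(y)$. Along $\Gamma$ we have $\big|\frac d{dx}\log|E|\big|\le3$. Within $1/10$ of the relevant zero of $A$,

$$|dx'/dx|\ge|E|\,(|dA/dx|-3|A|)\ge0.4\,|E|.$$

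So $x'$ covers $[-2,2]$ monotonically on an interval of length $O(1/|E|)$ around that zero. There $\frac d{dx}\log|y'|=O(1)$, so $\frac d{dx'}\log|y'|=O(1/|E|)$ and the image is flat. The formulas for $y'$ follow from (1). On $\Gamma_*$, $\log|y'|$ varies by $O(y^{-2})$, so $y'$ varies by $O(1/|y|)$. ∎

Call a flat curve *admissible* if $\lambda>0$, or if $\lambda<0$ and the curve lies in $y>0$. The curves $S\Gamma_0$ and $S\Gamma_1$ are always admissible, and $T\Gamma_*$ is admissible when $\Gamma$ is.

**Proposition 7.** *Let $0<|\lambda|<3/4$, and suppose that every admissible curve of large height meets $B$. Then $D$ has infinitely many components, and the conclusions of part (c) of the theorem hold.*

*Proof. Islands.* Let $W=\{0<x<1,\ (3y+1)f(x)>1\}$. On $\partial W$ we have $0<x<1$ and $(3y+1)f(x)=1$. Hence $\lambda(3y+1)\ge4$, so $\lambda y>1$ and $y\notin I$. Thus $S(x,y)\in\{1\}\times J$ and $S^2(x,y)\in\{0\}\times J$. All points of $\partial W$ therefore escape.

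Take a horizontal flat curve with $\lambda y$ large and positive, and apply the branches $0,1,1$ of Lemma 6. The resulting curve meets $B$. So the first curve contains a point of $B$ whose successive abscissae $x,x',x''$ are within $1/10$ of $0,1,1$. Since $\lambda(3y'+1)<0$ and $x''>0$, we have $x'>1$. Since $\lambda(3y+1)>0$, it follows that $0<x<1$. Thus $B$ meets $W$, while $p_0\notin W$. Lemma 5(i) applies.

*Dimension.* At large heights, the branch $*$ multiplies the height by a factor between $c=|a|e^{-4}/2$ and $(1+|a|)/2<1$. Fix a large $R$, and let $\mathcal A$ be the family of admissible curves with height in $[R,R/c]$.

Given $\Gamma\in\mathcal A$, apply the branch $0$ or $1$, and then apply $*$ as long as the height exceeds $R/c$. The result belongs to $\mathcal A$. The number of steps and all intermediate heights are bounded independently of $\Gamma$. So $\Gamma$ has two subarcs, with abscissae at least $4/5$ apart, that are mapped onto members of $\mathcal A$. The induced maps on abscissae expand by factors between $2$ and a constant $\Lambda$.

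By iteration, each $\omega\in\{0,1\}^{\mathbb N}$ determines nested arcs that shrink to a point $z_\omega\in\Gamma$. Each arc meets $B$. The orbit of $z_\omega$ is far from $Q$ infinitely often, so $z_\omega\notin D$. Hence $z_\omega\in\partial D$.

If two sequences first differ at place $n+1$, their points are at least $\frac45\Lambda^{-n}$ apart. So $z_\omega\mapsto\sum\omega_n2^{-n}$ is a Hölder map onto $[0,1]$ with exponent $d=\log2/\log\Lambda$. It follows that $\dim_H(\Gamma\cap\partial D)\ge d$.

This applies to every horizontal segment with $R\le y\le R/c$. By Marstrand's slicing theorem [Falconer, 2003, Cor. 7.12], a plane set whose horizontal sections over a set $F$ all have dimension at least $d$ has dimension at least $d+\dim_HF$. Hence $\dim_H\partial D\ge1+d$.

*Unbounded orbits.* At the $n$th stage of the same construction, apply the branch $0$ $n$ times before returning to $\mathcal A$. The resulting point lies in $\partial D$. Its orbit is unbounded and returns infinitely often to a bounded set. ∎

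### 5.2 *Scenario I*, $\lambda>0$

#### 5.2.1 *Unbounded Tongues and Fractal Boundary*, $0<\lambda<3/4$

We show that **every path in the strip $\Sigma=\{-1/3\le x\le0\}$ that joins its two sides meets $B$.** Then $D$ is unbounded and Proposition 7 applies.

Suppose that such a path misses $B$. Its endpoint on $x=-1/3$ is mapped by $T$ to the line $x'=0$. Its endpoint $(0,y)$ has $y\notin\operatorname{int}I$, so it is mapped to a point with $x'=f(y)\le1-1/\lambda<-1/3$. Hence a subpath is mapped to a path of the same kind. Nested subpaths give a point $z\notin B$ whose whole orbit stays in $\Sigma$.

In $\Sigma$, (2) gives $v'=1-\theta v$ with $0\le\theta\le a<1$. So the distance from $v$ to $[0,1]$ contracts by the factor $a$, and the orbit of $z$ approaches the square $[-1/3,0]^2$. This square is mapped into itself with $|Tw|\le a|w|$, so it lies in the open set $B$. Thus $z\in B$, a contradiction.

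#### 5.2.2 *Persistence of the Islands*, $3/4\le\lambda<\lambda_*$

The boundary of $H$ is mapped by $S$ into $\{0\}\times(-\infty,-4\lambda/9]$. For $\lambda\ge3/4$ we have $-4\lambda/9\le1-1/\lambda$, so $\partial H$ misses $D$.

For large $n$, $w_n\in S(H)$. If $\lambda>3/4$, this holds because $g(\lambda)>0$. If $\lambda=3/4$, it holds because $|w_n|\to\infty$. By Lemma 4, every point of $\Theta_-$ that dominates $w_n$ also lies in $S(H)$.

Take $w\in B\cap\Theta_-$. By (7), $B$ meets $S(H)$, and hence $B$ meets $H$. Since $p_0\notin H$, Lemma 5(i) gives infinitely many components. For $\lambda=3/4$, (7) also shows that $D$ is unbounded.

#### 5.2.3 *Connected Basin*, $\lambda_*\le\lambda<1$

We first construct a set that misses $D$, and then examine the critical points outside it. The bound $\lambda>0.8$ is used throughout.

Let $(-s_1,-t_1)\leftrightarrow(-s_2,y_2)$ be the cycle at the parameter $\lambda_*$. By (11) and Lemma 4,

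$$s_1>0.32,\qquad 2.88<9s_1\le t_1<3.01,\qquad y_2=\lambda_*(3t_1-1)s_1(1+s_1)>2.5.$$

From $s_1=\lambda_*(1-3s_2)y_2(y_2-1)$ we also get $1-3s_2<1/9$.

For a point with $x<0$ and $y\ne0$, measure $\Delta X$ and $\Delta h$ from the point of this cycle with the same sign of $y$. Call the point *high* if

$$\Delta h\ge\min(\Delta X,-\Delta X/6)\quad(y<0),\qquad \max(\Delta X,\Delta h)\ge0\quad(y>0).$$

We apply (4) and (5) with $\varepsilon=\log(\lambda/\lambda_*)\ge0$.

*A high point of $\Theta_-$ has a high image.* If $\Delta X\ge0$, then $\Delta h'\ge(\gamma-\delta/6)\Delta X\ge0$. If $\Delta X\le0$, then $\Delta X'\ge(\beta-\alpha)\Delta X\ge0$.

*A high point of $\Theta_+$ with $u\le1/9$ has a high image.* Here $\alpha\ge8>6\gamma$. There are three cases.

- If $\Delta X,\Delta h\ge0$, then $\Delta h'\ge0$.
- If $\Delta X\ge0\ge\Delta h$, then $\Delta h'-\Delta X'=(\alpha+\gamma)\Delta X-(\beta-\delta)\Delta h\ge0$.
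- If $\Delta X\le0\le\Delta h$, then $6\Delta h'+\Delta X'\ge(6\gamma-\alpha)\Delta X\ge0$.

Let $V$ be the union of the following sets and their mirror images:

$$V_1=\{x\ge0,\ y\le-\tfrac13\},\qquad V_2=\{x,y\le-\tfrac13,\ x+y\le-\tfrac73\},$$

$$V_3=\{x\ge0,\ y\ge\tfrac74\},\qquad V_4=\{\text{high points of }\Theta_-\}.$$

**Lemma 8.** *$V\cap D=\emptyset$.*

*Proof.* The set $V$ is at positive distance from $Q$. So it suffices to show that every point of $V$ returns to $V$. We use repeatedly

$$T(-s,-t)=\big(-\lambda(1-3s)t(1+t),\ \lambda(3t-1)s(1+s)\big).\tag{12}$$

*Two preliminary facts.*

(i) If $0\le s\le1/3$, $t\ge2$ and $(-s,-t)\notin\Theta_-$, then the image lies in $V$. Indeed, if $u>2/27$, then $x'\le-4\lambda/9<-1/3$ and $y'\ge0$. If $u=0$, then $x'=0$ and $y'\ge20\lambda/9>7/4$.

(ii) A point of the closed third quadrant with norm at least $3.01$ lies in $V$ or is mapped into $V$. This follows from (i) and the definition of $V_2$, because points of $\Theta_-$ with $t\ge t_1$ are high.

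*The set $V_3$.* Here $x'\le-1.05(3x+1)$. If $x\le1$, the image lies in $PV_1$. If $x>1$, fact (ii) applies to the image.

*The set $V_2$.* Let $s\le t$ in (12). Both image coordinates are nonnegative. If $s\le1$, then $y'\ge\lambda(6-3s)s(1+s)\ge20\lambda/9$. If $s\ge1$, then $y'\ge4\lambda$. So the image lies in $V_3$.

*The set $V_1$.* The map $S$ sends $V_1\setminus H$ into $V_1$. A point of $H$ goes to $(-s,-t)$ with $t\ge Y_\lambda(s)\ge9s$ and $t\ge4\lambda/9>16/45$. If $s\ge1/3$, this point lies in $V_2$. Let $s<1/3$.

If $t<2$, then $(1-3s)t(1+t)\ge(1-t/3)t(1+t)>5/12$. The last inequality holds at $t=16/45$ and at $t=2$, and between them by log-concavity. So (12) sends the point into $PV_1$.

If $t\ge2$, we may assume by (i) that the point lies in $\Theta_-$. Lemma 4 gives

$$t\ge Y_\lambda(s)\ge Y_{\lambda_*}(s)\ge t_1\min(1,s/s_1),$$

so the point is high.

*The set $V_4$.* Let $z=(-s,-t)\in V_4$. If $s\le s_1$, then $t\ge9s\ge25/9$. If $s\ge s_1$, then $t\ge2.88\,(0.96)^{1/6}>2.86$.

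Write $Tz=(-s',y')$. If $s'\ge1/3$, this point lies in $PV_1$. Otherwise $u=s'/(\lambda t(1+t))<0.04$. Then $s>0.32$, so $t>2.86$ in both cases, and $y'>2.5$ by (12).

Write $T^2z=(-s'',-t'')$. From $y'>2.5$ we get

$$s''>3(1-3s'),\qquad t''>6.8\,s'(1+s').$$

- Suppose $s''\le1/3$. Then $u'<1/9$, so $Tz\in\Theta_+$ and $t''>2$. Both $Tz$ and $T^2z$ are high. So $T^2z$ lies in $V_4$, or fact (i) applies to it.
- Suppose $t''\le1/3$. Then $s'<0.05$, so $u<0.006$ and $s(1+s)>0.441$. Hence $y'>0.8\cdot7.58\cdot0.441>2.67$ and $s''>0.8\cdot0.85\cdot2.67\cdot1.67>3.01$. Fact (ii) applies.
- Otherwise $T^2z\in V_2$, because $s''+t''>3-2.2s'+6.8s'^2>7/3$. ∎

We need three observations about the regions near $Q$. Put $\ell=1/\lambda-1<1/4$.

**(A)** Let $L=\{(-\xi,y):0\le\xi\le1/3,\ 0\le y\le1\}$. *Points of $L$ with $\xi\ge\ell$ are not in $D$. If a curve in $L$ starts on the $y$-axis, has slope $dy/d\xi\in[0,1]$ and ends in $D$, then it lies in $B$.*

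On $L$, the map $S$ reads

$$\xi'=\lambda(1+3y)\xi(1+\xi),\qquad y'=\lambda(1-3\xi)y(1-y)\le\min(\lambda y,\tfrac14).$$

An orbit can leave $L$ only into $PV_1$. So an orbit that starts in $D\cap L$ stays in $L$ and tends to $p_0$. Since $\xi\ge\ell$ gives $\xi'\ge\xi$, the first claim follows.

Put $\sigma=\xi+y$. Then

$$\partial_\xi\sigma'=\lambda(1+2\xi+6\xi y+3y^2),\qquad \partial_y\sigma'=\lambda(1-2y+6\xi y+3\xi^2),$$

$$(\partial_\xi-\partial_y)\sigma'=\lambda\sigma(2+3y-3\xi)\ge0,\qquad(\partial_\xi-\partial_y)\xi'\ge\lambda(1-\xi-3\xi^2)>0.$$

Also $\partial_y\xi'\ge0$. So on $L\cap\{y\le1/2\}$, the map $S$ preserves the coordinatewise order in $(\xi,\sigma)$. Along the given curve, both $\xi'$ and $\sigma'$ increase. Hence the orbit of each of its points stays in $L$, dominated by the orbit of the endpoint, and tends to $p_0$.

**(B)** *The set $Z=\{(-\xi,-\eta):\xi\ge1/3,\ 0\le\eta\le1/30\}$ misses $D$.*

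The image $(-\xi',y')$ under $S$ has $\xi'\ge0.9\lambda\,\xi(1+\xi)>0.32>\ell$ and $0\le y'\le\xi'$. So it lies in $PV_1$ or is excluded by (A).

**(C)** *The diagonal of $[-1/3,0]^2$ lies in $B$, and $D\cap[-1/3,0]^2\subset D_0$.*

At a point $(-\xi,-\eta)$ of this square, $S$ reads

$$\xi'=\lambda(1-3\eta)\xi(1+\xi),\qquad \eta'=\lambda(1-3\xi)\eta(1+\eta).\tag{13}$$

On the diagonal $0\le\xi'\le\lambda\xi$, which proves the first claim. If $\xi'>1/3$, then $\eta<1/12$ and $\xi>1/4$, so $\eta'<1/30$ and the image lies in $Z$. The case $\eta'>1/3$ is symmetric. Hence an orbit of $D$ that starts in the square stays there and tends to $p_0$.

The inequalities $\eta\le\tilde\eta\le\tilde\xi\le\xi$ are preserved by (13). So the perpendicular segment from such a point to the diagonal lies in $B$, which proves (C).

**Proof of connectedness.** The preimages of $p_0$ are the corners of $Q$ and $(-1/3,-1/3)$. They all lie in $D_0$. By Lemma 5(ii), it remains to show that every critical point $z\in D\setminus Q$ lies in $D_0$.

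Such a point is not in $V_1\cup PV_1$, so (9) holds. The function $\varphi$ decreases from $2$ to $0$ on $(-\infty,-1/3)$, exceeds $2$ on $(1,\infty)$, and is negative exactly on $(-1/3,0)\cup(1/2,1)$. Up to symmetry, four cases remain.

1. $z\in[-1/3,0]^2$. Then $z\in D_0$ by (C).

2. $z\in L$. Apply (A) to the horizontal segment from the $y$-axis to $z$.

3. $z=(-s,-t)$ with $1/3<s\le t$. Since $\varphi(-1)=1$ and $\varphi(-1/2)<1/2$, we have $t\ge1$ and $s>1/2$. If $s\ge0.7$, then (12) gives $y'>1.9$. If $s<0.7$, then $\varphi(-s)<0.74$, so $\varphi(-t)>1.35>\varphi(-3/2)$. Then $t>3/2$ and $y'>2.1$. In both cases $Tz\in V_3$, so this case does not occur.

4. $z=(x,y)$ with $x>1$ and $0<y<1/2$. Here $3(1-2y)\le\varphi(y)<1/2$, so $y>5/12$. The map $S$ sends the segment from $(1,y)$ to $z$ to a curve in the second quadrant. It starts on the $y$-axis, at an ordinate at most $\lambda$. Its slope with respect to $\xi$ is positive and at most $3y(1-y)/(3y+1)\le1/3$. Its endpoint $(-\xi_0,y_0)$ is not in $PV_1$, so $\xi_0<1/3$. If $y_0\le1$, then (A) shows that the segment lies in $B$, and $z\in D_0$.

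   Suppose $y_0>1$. From $y_0\le\lambda+\xi_0/3$ we get $\xi_0>3\lambda\ell$ and $y_0<10/9$. The next image $(-\xi,-\eta)$ satisfies
   $$\xi\ge4\lambda\xi_0>2\ell,\qquad 0\le\eta\le\tfrac{10}{27}\lambda\xi_0(1-3\xi_0)\le\min(\xi/10,\,1/30).$$
   As long as $\xi\le1/3$, (13) gives $0\le\eta'\le\eta$ and
   $$\xi'/\xi\ge\lambda(1-0.3\xi)(1+\xi)\ge\lambda(1+1.2\ell)>1.$$
   So the orbit reaches $Z$, which is impossible by (B).

Hence $D$ is connected.

### 5.3 *Scenario II*, $\lambda<0$

Put $\nu=-\lambda$. Then (2) and (3) read $u'=1+\frac\nu3uq(v)$ and $v'=1+|a|v+e$. A point with $u=0$ is mapped to $(x,y)=(0,4\nu v/9)$. It therefore lies in $B$ if

$$-\frac9{4\nu^2}<v<\frac{9(1+\nu)}{4\nu^2}.\tag{14}$$

#### 5.3.1 *Islands and Fractal Boundary*, $-1/2\le\lambda<0$

Consider a path in the strip $-1/8\le u\le0$ that joins its two sides, on which $v$ is positive and varies by at most $7/2$. We claim that it meets $B$.

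Suppose that it does not. By (14), all along the path

$$v\ge\frac{9(1+\nu)}{4\nu^2}-\frac72=\frac5\nu+\frac{(1-2\nu)(9+7\nu)}{4\nu^2}\ge\frac5\nu\ge10.$$

So $\frac\nu3q(v)\ge9$, and the endpoints are mapped to $u'=1$ and $u'\le-1/8$. A subpath is therefore mapped to a path that crosses the same strip. On this subpath,

$$0<e\le\tfrac98\cdot\tfrac{41}8\cdot\tfrac{10}{54}<1.07.$$

Since $|a|\le2/3$, $v'$ is positive and varies by at most $\frac23\cdot\frac72+1.07<\frac72$. Also $v'\le\frac23v+2.07\le v-1$. The new path satisfies the same hypotheses, and its maximum of $v$ is lower by at least $1$. Repeating the step contradicts $v\ge10$, which proves the claim.

If $\Gamma$ is admissible and has large height, Lemma 6 shows that $T\Gamma_*$ contains such a path. So $\Gamma$ meets $B$, and Proposition 7 applies.

#### 5.3.2 *Unbounded Tongues*, $-3/4\le\lambda<0$

Let $-1/2\le u'\le0$ and $v'\le-2$. For $u\in[-1/2,0]$, the second equation of (2) determines $v=3(v'-1)/(\nu q(u))<0$. Recall that $q(v)\ge9|v|$ for $v<0$.

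The quantity $1+\frac\nu3uq(v)$ equals $1$ at $u=0$. At $u=-1/2$ it is at most $1-\frac23(1+|v'|)\le-1$. So $(u',v')$ has a preimage with $-1/2\le u\le0$ and $v<0$.

At this preimage $|e|\le\frac32\cdot\frac{11}2\cdot\frac19=\frac{11}{12}$. Since $|a|\le1$,

$$|v|\ge|a||v|=1+|v'|+e\ge|v'|+\tfrac1{12}.$$

The point $(u,v)=(0,-2)$ lies in $B$ by (14), and it has an unbounded sequence of successive preimages. So $D$ is unbounded. This completes the proof of the theorem. ∎

## 6. CONCLUSION

Two thresholds organize the basin. The first, $|\lambda|=3/4$, is the value at which the multiplier $-4\lambda/3$ along the asymptote $x=-1/3$ has modulus one. It separates bounded from unbounded basins. For $-1/2\le\lambda<3/4$, contraction along this asymptote can alternate with expansion along $x=0$ and $x=1$. This produces a boundary of dimension greater than one, which contains orbits that are neither bounded nor divergent.

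The second threshold, $\lambda_*$, is the contact of a 2-cycle with the critical curve. It is the only change of connectedness in $0<\lambda<1$. The values $0.39$ and $0.61$ may mark changes in the islands visible in a picture, but infinitely many islands exist on both sides of each. Since $S^2=T^2$, all these statements hold for the symbiosis model as well.

We have not decided connectedness for $-1<\lambda<-1/2$, nor found the exact dimension of the boundary. The scenarios with $|\lambda|\ge1$ are not treated.
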